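\documentclass[reprint,amsmath,amssymb,prb]{revtex4-1}
\newcommand{\bS}{\mathbf S}
\newcommand{\bs}{\mathbf s}
\newcommand{\bd}{\mathbf d}
\newcommand{\cC}{\mathcal C}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Stabilization of chiral order in the SU($km$) Heisenberg model on the honeycomb lattice with modulated nearest-neighbor exchange, for any number $m$ of particles per site}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that nearest-neighbor antiferromagnetic exchange alone can produce chiral long-range order in the SU($N$) Heisenberg model on the honeycomb lattice with $m$ particles per site, whenever $N=km$ with integers $k\ge3$ and $m\ge1$. The order exists for an open set of periodic positive couplings, in the ground state and at low temperature, and it leaves SU($N$) unbroken. Earlier evidence for $k=6$ was variational and required $m\ge2$, hence $N\ge12$. The present result is exact in the thermodynamic limit and includes SU(6) and SU(10) with one particle per site. The price is a strong spatial modulation of the couplings. The uniform model is not settled here.
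\end{abstract}

\maketitle

\section{Introduction}

Alkaline-earth fermions in optical lattices form Mott insulators with an SU($N$) symmetry, with $N$ as large as 10~\cite{Gorshkov,Cazalilla}. With $m$ atoms per well, each site carries the antisymmetric irreducible representation (irrep) $[m]$, a single column of $m$ boxes. At strong repulsion the Hamiltonian is
\begin{equation}\label{H}
H=\sum_{\langle u,v\rangle}J_{uv}\,\bS_u\cdot\bS_v,\qquad
\bS_u\cdot\bS_v=\sum_{\alpha\beta}S_u^{\alpha\beta}S_v^{\beta\alpha},
\end{equation}
where $S^{\alpha\beta}=c^\dagger_\alpha c_\beta-(m/N)\delta_{\alpha\beta}$ and $J_{uv}>0$. It commutes with time reversal, which acts as complex conjugation in the occupation basis. The scalar chirality of three consecutive sites,
\begin{equation}\label{chir}
\cC=i\,[\bS_u\cdot\bS_v,\ \bS_v\cdot\bS_w],
\end{equation}
is odd under this operation. For $m=1$ it is $i$ times the difference of the two cyclic permutations of the three sites. Chiral order means a spontaneous expectation value of $\cC$~\cite{WWZ}.

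Large-$N$ theory at fixed $k=N/m$ predicts chiral spin liquids on the square lattice~\cite{HGR} and on the honeycomb lattice~\cite{Szirmai,Yao}. At small $N$ the situation is less favorable. For SU(6) with $m=1$, the uniform honeycomb model appears to have plaquette order, and a ring-exchange term is needed to make it chiral~\cite{Nataf}. Multisite permutations also stabilize chiral phases on other lattices~\cite{NatafTri,Chen}. Dufour and Mila~\cite{DM} compared five families of Gutzwiller projected states for $k=6$ and found the chiral one to be clearly lowest for $m\ge2$. Their first candidate is thus SU(12). They asked whether, on some lattice, nearest-neighbor permutations alone could give chiral order with $N\le10$. To our knowledge, chiral order has not been proved for Eq.~(\ref{H}) on the honeycomb lattice at any finite $N$.

In this paper we keep the lattice, the irreps and the nearest-neighbor form of the exchange, and we allow $J_{uv}$ to vary periodically, as in an optical superlattice.

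\medskip\noindent\textbf{Theorem.} \emph{Let $k\ge3$ and $m\ge1$ be integers and $N=km$. There are a periodic tiling of the honeycomb lattice by cells $c$, a chirality $\cC_c$ of three consecutive sites in each cell, a number $\kappa>0$, and a nonempty open set of periodic couplings $J_{uv}>0$ with the following property. At all sufficiently low temperatures, including $T=0$, the model (\ref{H}) has two SU($N$)-invariant infinite-volume equilibrium states $\omega_\pm$, exchanged by time reversal, such that}
\begin{equation}\label{main}
\pm\,\omega_\pm(\cC_c)\ge\kappa,\qquad \omega_\pm(\cC_c\,\cC_{c'})\ge\kappa^2
\end{equation}
\emph{for all cells $c\neq c'$.}
\medskip

Equilibrium states are KMS states for $T>0$ and ground states for $T=0$. The couplings that we construct are far from uniform. The ordered phase is a crystal of chiral singlets, and we do not claim that it has the topological order of the large-$N$ liquid.

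Several ingredients come from earlier work. Chirality doublets are familiar from the trimerized kagome lattice~\cite{Mila98}. Transmitting exchange through auxiliary singlets is the idea of perturbation gadgets~\cite{OT,PM1}. Piddock and Montanaro~\cite{PM2} encoded qubits in SU($N$) singlets and proved that, for $m=1$ and unrestricted interaction graphs, the Heisenberg interaction can simulate the low-energy spectrum of any finite spin system. Our treatment of the thermodynamic limit follows Refs.~\cite{DFFR,KU,BKU,Yarotsky}. What is new is an exact doublet valid for every $k\ge3$ and $m$, a mechanism that couples such doublets through their chiralities only, and its realization with positive couplings on the honeycomb lattice.

\section{Analytical results}

\subsection{Method}

The strategy is to build a finite cell whose ground space consists of two singlets of opposite chirality, such that weakly coupled cells behave as an Ising model. Four lemmas are needed.

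We call an operator \emph{real} if it commutes with time reversal. We write $\bS_u\cdot\bS_v=\sum_aS^a_uS^a_v$ with $N^2-1$ Hermitian generators. The Casimir operator equals $n(N-n)(N+1)/N$ on $[n]$ and $2N$ on the adjoint irrep.

Consider spins $i=1,\dots,r$ in irreps $[n_i]$, and let $E_{ij}=\sum_\alpha c^\dagger_{i\alpha}c_{j\alpha}$. For $i\ne j$,
\begin{equation}\label{EE}
\bS_i\cdot\bS_j=n_i-E_{ij}E_{ji}-n_in_j/N .
\end{equation}
We use Howe duality~\cite{Howe} in the following form (see Ref.~\cite{Gozel} for a recent application with $m=1$). The multiplicity space of the SU($N$) irrep with columns $\lambda_1\ge\lambda_2\ge\dots$ is the weight space $(n_1,\dots,n_r)$ of the U($r$) irrep with rows $\lambda_1,\lambda_2,\dots$, the generators being the $E_{ij}$. For two columns, this is also the multiplicity space of total spin $(\lambda_1-\lambda_2)/2$ for ordinary spins $\bs_i$ of length $n_i/2$. Writing $E_{ij}$ with Schwinger bosons gives
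\begin{equation}\label{dual}
\bS_i\cdot\bS_j=-2\,\bs_i\cdot\bs_j-n_in_j\left(\tfrac12+\tfrac1N\right).
\end{equation}

\subsubsection{Blocks and signals}

A \emph{block} is an open chain of $b\le k$ sites with positive couplings $J_1,\dots,J_{b-1}$. It is \emph{full} if $b=k$ and \emph{short} otherwise.

\medskip\noindent\textbf{Lemma 1.} \emph{The ground space of a block is one copy of $[bm]$, on which each $\bS_u$ projects to $\bS_{\rm tot}/b$. A full block has a singlet ground state $\Omega$ of energy $E$, and its susceptibility, defined by $2\bra\Omega S_u^a(H-E)^{-1}S_v^{a'}\ket\Omega=\delta_{aa'}\chi_{uv}$, is}
\begin{equation}\label{chi}
\chi_{uv}\propto\sum_{q=1}^{k-1}\frac{f_q(u)f_q(v)}{J_q},\qquad f_q(u)=\mathbf 1_{u\le q}-\frac qk,
\end{equation}
\emph{with a positive prefactor.}

\smallskip\noindent\emph{Proof.} On a bond, $E_{uv}$ and $E_{vu}$ generate an SU(2) algebra, and $E_{uv}E_{vu}=j(j+1)$ with $j\le m$. By Eq.~(\ref{EE}) the bond energy is lowest for $j=m$, that is, for tensors antisymmetric in all $2m$ color indices. All bonds are minimized exactly by the tensors antisymmetric in all $bm$ indices. This proves the first claim.

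For $b=k$, the operator $S_u^a-S_v^a$ is the $z$ component of a vector under this SU(2). It therefore takes $j=m$ to $j=m-1$, at a cost $2mJ_{uv}$. The sum $S^a_u+S^a_v$ and the other spins commute with the bond. Hence
\[
(H-E)S_u^a\Omega=m\sum_vJ_{uv}(S^a_u-S_v^a)\Omega .
\]
Permutation symmetry and $\bS_{\rm tot}\Omega=0$ give $\bra\Omega S^a_uS^{a'}_v\ket\Omega\propto\delta_{aa'}(\delta_{uv}-1/k)$. So $\chi$ is proportional to the inverse of the weighted Laplacian of the chain on vectors of zero sum, which is Eq.~(\ref{chi}). $\square$
\medskip

No $f_q(u)$ vanishes, so all $\chi_{uv}$ are nonzero for generic couplings. In $\chi_{12}$ the term $q=1$ is negative and the term $q=2$ is positive. For $k\ge3$ we can thus \emph{choose the sign of $\chi_{12}$}.

Suppose that a system has ground space $R\otimes\mathcal M$, where $R$ is a nontrivial column irrep. The adjoint occurs once in $R\otimes\bar R$, so $S_u^a$ projects to $S_R^a\otimes T_u$. The matrix $T_u$ is the projection of $\bS_u\cdot\bS_{\rm tot}/C_R$, with $C_R$ the Casimir of $R$. It is real and symmetric, and we call it the \emph{signal} of site $u$.

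Now let a real SU($N$)-invariant Hamiltonian depend analytically on $p=(p_1,p_2)$. We call it \emph{tuned} if two conditions hold. First, its ground space is $R\otimes\mathbb C^2$, with $R$ irreducible and possibly trivial. Second, the projections of $\partial H/\partial p_1$ and $\partial H/\partial p_2$ have linearly independent traceless parts.

\medskip\noindent\textbf{Lemma 2.} \emph{If an analytic family $H(p,\epsilon)$ is tuned at $(p_0,0)$, then for small $\epsilon$ it is tuned at a point $(p(\epsilon),\epsilon)$ with $p(\epsilon)\to p_0$. Projections of operators on the ground space are continuous in $\epsilon$.}

\smallskip\noindent\emph{Proof.} Analytic perturbation theory~\cite{Kato} reduces $H$ on the low-energy space to a real symmetric $2\times2$ matrix, by a real SU($N$)-invariant rotation. Its traceless part has two components. They vanish at $(p_0,0)$ and have an invertible Jacobian in $p$, so the implicit function theorem applies. $\square$
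\medskip

If the ground space at $\epsilon=0$ is larger and is split at first order, we apply Lemma 2 to the low-energy effective Hamiltonian divided by $\epsilon$. This operator is analytic and tends to the first-order result.

\medskip\noindent\textbf{Lemma 3.} \emph{Let a system have ground space $R\otimes\mathcal M$, with $R$ a nontrivial column irrep, where either $\mathcal M=\mathbb C$ or the system is tuned. Attach a new full block by $\epsilon\sum g_{uv}\bS_u\cdot\bS_v$, with $v$ in the block, and retune $p$ if needed. For small $\epsilon$ the ground space keeps its form, the old signals change by $o(1)$, and a site $w$ of the block has the signal}
\begin{equation}\label{signal}
T_w=-\epsilon\sum_{u,v}\chi_{wv}\,g_{uv}T_u+o(\epsilon).
\end{equation}

\noindent\emph{Proof.} The first two claims follow from Schur's lemma or from Lemma 2. Equation (\ref{signal}) comes from the first-order correction to the ground states. Since $\bS_w$ acts on the new block only, the intermediate states that contribute have the old system in its ground space. Their sum gives $\chi_{wv}T_u$. $\square$

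\subsubsection{Stability of Ising order}

Label the cells by $c\in\mathbb Z^2$ and link them as a brick wall. Each cell is linked to its left and right neighbors, and to the one above or below according to its parity. Let each cell have dimension at most $d$ and carry a real operator $h_c\ge0$. Suppose that $h_c$ annihilates two orthonormal vectors $\ket\pm$ exchanged by time reversal. Let $\Pi^\pm_c$ project on these vectors, $\Pi_c^0=1-\Pi_c^+-\Pi_c^-$, and $\sigma_c=\Pi_c^+-\Pi_c^-$. Consider $H'=H_{\rm cl}+\sum_c\phi_c$ with
\begin{equation}\label{Hcl}
H_{\rm cl}=\sum_ch_c+\sum_{\text{links }cc'}(1-\sigma_c\sigma_{c'}).
\end{equation}
Here $\phi_c$ is real and Hermitian, acts within distance $r$ of $c$ in the maximum norm, and satisfies
\begin{equation}\label{rel}
\pm\phi_c\le\theta\Big(1+\sum_{|c'-c|\le r}h_{c'}\Big).
\end{equation}
In a finite box we keep the $\phi_c$ supported inside it and freeze the outside cells in $\ket+$.

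\medskip\noindent\textbf{Lemma 4.} \emph{For every $\eta>0$ there are $\theta_0,\tau_0>0$, depending only on $d$, $r$ and $\eta$, such that $\langle\Pi^+_c\rangle\ge1-\eta$ in every box whenever $\theta\le\theta_0$ and $\beta\ge\tau_0$.}

\smallskip\noindent\emph{Proof.} We first expand as in Ref.~\cite{Yarotsky}. Write $\beta=M\tau$ with $M$ an integer, $\tau_0\le\tau\le2\tau_0$ and $\tau_0\ge(2r+1)^2$. Then $e^{-\tau H'}=\sum_IF_I$, where $I$ runs over sets of cells and
\[
F_I=\int_{[0,1]^I}\!dz\,\Big(\prod_{c\in I}\partial_{z_c}\Big)\,e^{-\tau(H_{\rm cl}+\sum_{c\in I}z_c\phi_c)} .
\]
The terms of $H_{\rm cl}$ that do not touch the $r$-neighborhood of $I$ factor out. The remaining operator $F'_I$ factorizes over well-separated parts of $I$. For complex $|z_c|\le\rho\equiv1/(\theta\tau)$, Eq.~(\ref{rel}) bounds the Hermitian part of the remaining Hamiltonian below by $-|I|/\tau$. Its exponential then has norm at most $e^{|I|}$, and Cauchy's estimate gives
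\begin{equation}\label{cauchy}
\|F'_I\|\le[e/(\rho-1)]^{|I|}.
\end{equation}

Insert $\Pi^+_c+\Pi^-_c+\Pi^0_c=1$ for every cell at each of the $M$ times. A term of the partition function is specified by labels $+,-,0$ and by sets $I_n$, $n\in\mathbb Z_M$. Call the space-time cube $(c,n)$ \emph{good}, with sign $q$, if within distance $r+2$ of $c$ there is no point of $I_n$ and all labels at times $n$ and $n+1$ equal $q$. A \emph{contour} $\gamma$ is a connected component of the other cubes, together with its labels and sets. Since $\Pi^\pm$ have rank one, each term is a product of contour weights $w(\gamma)$.

Labels are conserved away from $I_n$. Every cube of $\gamma$ is therefore within a bounded distance of a point of $I_n$, or of a link with $\sigma\sigma'\ne1$ that contributes a factor at most $e^{-\tau}$. The trace costs at most $d^{O(|\gamma|)}$. With Eq.~(\ref{cauchy}) this gives $|w(\gamma)|\le\varepsilon^{|\gamma|}$, where $\varepsilon$ is as small as we wish if $\tau_0$ is large and then $\theta_0$ is small. The number of contours of size $n$ that contain or surround a given cube grows at most exponentially with $n$.

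This is a contour model of the usual Pirogov--Sinai form~\cite{BKU}. Let $Z^q(V)$ be the partition function of a space-time region $V$ with boundary sign $q$, and let ${\rm Int}_-\gamma$ be the part of the interior of $\gamma$ with boundary sign $-$. Summing over external contours and iterating turns $Z^+(V)$ into a gas of non-touching polymers with activities
\[
K(\gamma)=w(\gamma)\,Z^-({\rm Int}_-\gamma)/Z^+({\rm Int}_-\gamma).
\]
The region ${\rm Int}_-\gamma$ stays away from the boundary of the box. Time reversal fixes every $F_I$ and exchanges $\Pi^+$ with $\Pi^-$, so the numerator is the complex conjugate of the denominator.

We now use the cluster expansion~\cite{KP}. If $|K(\gamma)|\le\varepsilon^{|\gamma|}$ with $\varepsilon$ small, the polymer partition functions do not vanish. Moreover, deleting all polymers that touch or surround a given $\gamma$ multiplies them by a factor of modulus at most $e^{|\gamma|}$. By induction on $V$, the denominators above are nonzero and $|K(\gamma)|=|w(\gamma)|$.

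Finally, insert $O=1-\Pi_c^+$ at time zero. Split the sum according to the external contour $\gamma$, if there is one, that contains or surrounds $(c,0)$. The normalized weights of these events have total modulus at most $\eta'=\sum_\gamma(e\varepsilon)^{|\gamma|}$. If there is no such contour, $O$ takes the value $O_q$ of the boundary sign. Otherwise $O$ is either fixed by $\gamma$ or averaged in a smaller region. For $\eta'\le1/3$, induction on $V$ gives $|\langle O\rangle^q_V|\le2$ and $|\langle O\rangle_V^q-O_q|\le3\eta'$. Since $O_+=0$, it suffices to take $3\eta'\le\eta$. $\square$

\subsection{Results}

We first solve a four-spin problem exactly. We then embed it in a finite cell of the honeycomb lattice, and finally take the thermodynamic limit. The Pauli matrices in a real basis of a doublet are denoted by $X,Y,Z$, so that $Y$ is odd under time reversal.

\subsubsection{An exact doublet}

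Take four spins with $(n_1,n_2,n_3,n_4)=(1,1,2,k-2)\,m$ and
\begin{multline}\label{core}
H_{\rm core}=G\sum_{i<j\le4}\bS_i\cdot\bS_j-m\sum_{i<j\le3}\bS_i\cdot\bS_j-\bS_1\cdot\bS_2\\
+p_1\,\bS_1\cdot\bS_2+p_2\,\bS_2\cdot\bS_4 .
\end{multline}
Fix $G$ large. For small $p$ all six couplings are positive, and the ground states belong to the irrep of least Casimir. With $N+2m$ boxes, this irrep has columns $(N,2m)$, so it is $R=[2m]$.

In the dual picture, four spins of lengths $m/2$, $m/2$, $m$ and $s\equiv(k-2)m/2$ add up to total spin $s$. Equivalently, they form a singlet with a fifth spin $\bs_5$ of length $s$. Let $j$ be the spin of $\bs_1+\bs_2$ and $j'$ that of $\bs_4+\bs_5$. There is one state for each pair with $j\le m$, $j'\le2s$ and $|j-j'|\le m\le j+j'$. At $p=0$, Eq.~(\ref{dual}) gives its energy, up to a constant:
\[
j(j+1)+m\,j'(j'+1).
\]
The minimum lies on the line $j+j'=m$. Along this line, increasing $j'$ by one costs $2(m+1)j'$. For every $m$ there are thus exactly two ground states,
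\[
\ket0:\ (j,j')=(m,0),\qquad \ket1:\ (j,j')=(m-1,1).
\]

The vector $\bd=\bs_1-\bs_2$ changes $j$ by one, and $\bd'=\bs_4-\bs_5$ changes $j'$ by one. The state $\ket0$ is a product of singlets on $123$ and on $45$, so $\bd\cdot\bd'\ket0$ is proportional to $\ket1$. Its squared norm is $\langle\bd^2\rangle\langle\bd'^2\rangle/3=4ms(s+1)/3\ne0$. We define $x\neq0$ by $\bd\cdot\bd'\ket0=-2x\ket1$.

It follows that $\bS_2\cdot\bS_4$ has a nonzero off-diagonal element in the doublet. The operator $\bS_1\cdot\bS_2$ is diagonal with distinct entries. Hence $H_{\rm core}$ is tuned at $p=0$.

Summing Eq.~(\ref{dual}) and adding the Casimir of $[n_i]$ gives
\[
\bS_i\cdot\bS_{\rm tot}=n_is(1+2/N)+2\,\bs_i\cdot\bs_5 .
\]
Put $\xi=ms(1+2/N)$ and $\nu=\ket1\bra1$. In diagonal elements we may replace $\bs_{1,2}$ by $(\bs_1+\bs_2)/2$ and $\bs_5$ by $(\bs_4+\bs_5)/2$. Using also $\sum_iT_i=1$, we obtain
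\begin{align}
C_RT_{1,2}&=\xi+\tfrac12(m-1)\nu\pm xX,\nonumber\\
C_RT_3&=2\xi-(m+1)\nu,\label{Ts}\\
C_RT_4&=-4ms/N+2\nu .\nonumber
\end{align}
Both $\{T_1,T_2,T_3\}$ and $\{T_1,T_2,T_4\}$ are bases of the real symmetric $2\times2$ matrices. Since $4\xi>2m^2\ge m+1$, the traces of $T_1,T_2,T_3$ are positive. We can therefore define three traceless signals,
\begin{equation}\label{U}
U_{ij}=\frac{T_i}{{\rm tr}\,T_i}-\frac{T_j}{{\rm tr}\,T_j},\qquad ij=12,\ 23,\ 31,
\end{equation}
any two of which are linearly independent.

It remains to check that the doublet is chiral. By Eq.~(\ref{dual}), $i[\bS_3\cdot\bS_2,\bS_2\cdot\bS_4]=-4(\bs_2\times\bs_3)\cdot\bs_4$. On a singlet of $123$,
\[
\bs_2\times\bs_3=\bs_1\times\bs_2-i\bs_2=-i[\bs_1\cdot\bs_2,\bs_1]-i\bs_2 .
\]
The part of this vector that lowers $j$ from $m$ to $m-1$ is $i(m+1)\bd/2$. Hence
\begin{equation}\label{chiY}
\bra1\,i[\bS_3\cdot\bS_2,\bS_2\cdot\bS_4]\,\ket0=2i(m+1)x\ne0,
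\end{equation}
and this chirality projects to a nonzero multiple of $Y$.

\subsubsection{The cell}

Draw the honeycomb lattice as a brick wall, with all horizontal bonds and every other vertical bond. The cells are $L\times L$ squares, with $L$ a large multiple of $2k$, and they are linked as in Lemma 4. We write $H_c$ for the Hamiltonian of a cell, shifted to have ground energy zero, and $P_c$ for its ground-space projector. For a link $e=cc'$ we put $P_e=P_cP_{c'}$.

\medskip\noindent\textbf{Proposition.} \emph{There are $L$ and $\kappa_0>0$ such that, for every $\theta>0$, one can choose periodic nonnegative couplings inside the cells, and a positive combination $V_e$ of two bonds across each link, with these properties:}

\emph{(i) The ground space of $H_c$ consists of two singlets.}

\emph{(ii) For three consecutive sites of the cell, $P_c\cC_cP_c=\kappa_cY$ with $\kappa_c\ge\kappa_0$.}

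\emph{(iii) Up to a constant and an error of norm at most $\theta$,}
\begin{equation}\label{K}
K_e\equiv-P_eV_e(H_c+H_{c'})^{-1}V_eP_e=-Y\otimes Y .
\end{equation}

\noindent\emph{Proof.} \emph{Layout.} Cut each row of the cell into full blocks, except for one row that also contains five short blocks, far from each other. They are called $1,2,3,4,h$ and have lengths $1,1,2,k-2,k-2$, which add up to $2k$.

Make the following plane drawing in each cell.
\begin{itemize}
\item Draw the edges of a tetrahedron on $1,2,3,4$, with outer face $123$.
\item Put $h$ inside the face $124$ and join it to each of $1,2,4$ by two edges.
\item Outside the triangle $123$, put three \emph{nodes} $12$, $23$, $31$. Node $ij$ is joined to $i$ and $j$, and it carries a stem that forks into two \emph{branches}.
\item The six branches have the cyclic order $12,12,23,23,31,31$. Send the three pairs of consecutive branches from different nodes to the three linked cells, where they join the branches of those cells.
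\end{itemize}
Expand each of the five vertices into a tree with degrees at most three, rooted at its short block. The edges from 2 to 3 and from 2 to 4 are consecutive, and we let them leave the tree of 2 at the same point.

The drawing has no crossings and does not depend on $L$. For large $L$ it can thus be followed by chains of full blocks, in which consecutive blocks share one \emph{active} bond and each node is one block. All other bonds between blocks get coupling zero.

We arrange two local details. First, the first two sites of a block carry one upward and one downward bond. We route each edge and each branch vertically through these two sites of some block, its \emph{sign block}. Second, the edges from 2 to 3 and to 4 start with the horizontal and the vertical bond at the first site of one block. These two bonds define the three consecutive sites of $\cC_c$.

On each edge we single out one active bond, its \emph{contact}. We take the two bonds just mentioned for their edges, and the bond entering the node for an edge that ends at a node. The \emph{island} $i$ consists of the short block $i$ and the full blocks between it and its contacts.

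Fix the couplings inside all blocks so that no $\chi_{uv}$ vanishes. By Eq.~(\ref{signal}), each block multiplies a transmitted signal by a number with the sign of $-\chi$. The sign blocks therefore let us prescribe the sign transmitted along each edge and each branch independently. The signs required are specified below, and none of them depends on $\theta$.

\emph{Step 1: islands.} Starting from its short block, grow each island one block at a time, using Lemma 3 with $\mathcal M=\mathbb C$. Its ground space remains the irrep of the short block. Each $\bS_u$ projects to $t_u\bS_i$ with $t_u\ne0$. We require $t_ut_v>0$ on the six contacts of the tetrahedron. For the two edges that join $h$ to the same vertex, we require opposite signs of $t_ut_v$. The islands are now fixed, independently of $\theta$.

\emph{Step 2: the doublet.} Give each tetrahedron contact the coupling $\delta J_{ij}(p)/(t_ut_v)>0$, where $J_{ij}(p)$ is the corresponding coupling in Eq.~(\ref{core}). The first-order Hamiltonian is $\delta H_{\rm core}$. By Lemma 2, the four islands can be tuned for small $\delta$, and the signal of a site $u$ in island $i$ tends to $t_uT_i$ as $\delta\to0$.

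The operator $\cC_c$ is linear in each of three spins that belong to the islands $3$, $2$ and $4$. Its projection thus tends to that in Eq.~(\ref{chiY}) times three nonzero factors $t_u$. Being Hermitian and odd under time reversal, the projection is exactly a multiple of $Y$. We order the three sites so that the coefficient is positive, and let $\kappa_0$ be half its smallest limiting value among the cells. The remaining steps change the coefficient arbitrarily little, which gives (ii).

\emph{Step 3: traceless signals.} Attach node $ij$ through its two contacts, using Lemma 3. Choose the signs of the two edges and the ratio of the two couplings so that the site where the stem starts receives a positive multiple of $U_{ij}$, up to a small relative error. Then attach the blocks of the stems and branches one at a time, each sufficiently weakly. The last site of each branch has a signal proportional to $\pm U_{ij}$. The sign is at our disposal, and the relative error is as small as we wish.

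\emph{Step 4: screening.} Island $h$ carries $[N-2m]=\bar R$. Consider the signals of the six sites facing it, multiplied by the factors $t_v$ of their partners in $h$. They are close to positive multiples of $\pm T_1,\pm T_2,\pm T_4$. Since $T_1,T_2,T_4$ form a basis, some combination of the six with weights $g\ge0$ equals the identity exactly.

Give these contacts the couplings $\mu g$, and shift $p$ from its tuned value by $\mu p'$. As $\mu\to0$, the effective Hamiltonian on $R\otimes\bar R\otimes\mathbb C^2$, divided by $\mu$, tends to
\[
\bS_R\cdot\bS_h+(\text{projection of }p'\cdot\partial H/\partial p).
\]
At $p'=0$ its ground space is a doublet of singlets, and it is tuned. Lemma 2 gives $p'(\mu)\to0$ for which this degeneracy is exact. The unused blocks are nondegenerate singlets, so (i) holds.

The lowest adjoint states also form a doublet, with energy $N\mu+o(\mu)$. The gap to all states outside $R\otimes\bar R\otimes\mathbb C^2$ stays finite as $\mu\to0$.

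\emph{Step 5: coupling two cells.} A link is crossed by two active bonds. Let their end sites have signals $T_{u_1},T_{u_2}$ in one cell and $T_{v_1},T_{v_2}$ in the other, and give them couplings $g_1,g_2>0$. On the low-energy spaces, $V_e$ acts as $W\otimes(\bS_R\cdot\bS_{R}')$, where the prime refers to the second cell and
\[
W=g_1T_{u_1}\otimes T_{v_1}+g_2T_{u_2}\otimes T_{v_2}.
\]
The operator $\bS_R\cdot\bS_R'$ takes the product of the two singlets to a state with both cells in the adjoint irrep. This state has squared norm $C_R^2/(N^2-1)$ and energy $2N\mu+o(\mu)$. All other intermediate states contribute a bounded amount to $K_e$. Therefore
\begin{equation}\label{W2}
\lim_{\mu\to0}\mu K_e=-\frac{C_R^2}{2N(N^2-1)}\,W^2 .
\end{equation}

By Step 3 we can choose $g_1,g_2$ so that $W$ is arbitrarily close to
\[
W_0=U_1\otimes U_1'+U_2\otimes U_2' .
\]
Here $U_1,U_2$ are, up to signs, two different matrices of Eq.~(\ref{U}), and so are $U_1',U_2'$. Each of them is a real combination of $X$ and $Z$. Thus $U_1^2$, $U_2^2$ and $U_1U_2+U_2U_1$ are multiples of the identity, while $[U_1,U_2]=2iDY$ with $D\ne0$. Defining $D'$ in the same way, we find
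\begin{equation}\label{YY}
W_0^2={\rm const}-2DD'\,Y\otimes Y .
\end{equation}
All terms that flip a chirality have cancelled. We choose the sign of one branch so that $DD'<0$. We then take $W$ close enough to $W_0$, take $\mu$ small, and rescale $V_e$ by a positive number. Equations (\ref{W2}) and (\ref{YY}) give (iii). $\square$

\subsubsection{Thermodynamic limit}

We now prove the Theorem, starting from $H=\sum_cH_c+\lambda\sum_eV_e$. Let $\ket\pm$ be the eigenvectors of $Y$ in the doublet of each cell, and put $Q_e=1-P_e$. A single spin operator takes a singlet to the adjoint irrep, so
\begin{equation}\label{sel}
P_cV_eP_c=0\quad\text{for each end $c$ of $e$}.
\end{equation}

Define the real antisymmetric operator
\[
A_e=(H_c+H_{c'})^{-1}Q_eV_eP_e-{\rm h.c.}
\]
Split the links into three classes of disjoint links, and let $\mathcal U=\prod_ee^{\lambda A_e}$, ordered by class. This transformation is real and SU($N$) invariant. It enlarges supports by at most three cells, so $\mathcal UH\mathcal U^\dagger$ has a fixed finite range.

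Since $[A_e,H_c+H_{c'}]=-Q_eV_eP_e-P_eV_eQ_e$, the first-order term of $\mathcal UH\mathcal U^\dagger$ is $\lambda\sum_eQ_eV_eQ_e$. At second order, the terms involving a single link project to $K_e$ on the doublets. The terms involving two different links project to zero. Indeed, one cell then belongs to only one of the two links, and Eq.~(\ref{sel}) applies to it, for $A_e$ as well as for $V_e$.

With $h_c=H_c/\lambda^2$, property (iii) gives
\[
\lambda^{-2}\,\mathcal UH\mathcal U^\dagger={\rm const}+H_{\rm cl}+\sum_c\phi_c .
\]
Each $\phi_c$ is a sum of a bounded number of real local terms of four kinds:
\begin{enumerate}
\item the errors in Eq.~(\ref{K}), of norm at most $\theta$;
\item the terms $\lambda^{-1}Q_eV_eQ_e$;
\item operators $B$, independent of $\lambda$, with $PBP=0$, where $P$ is the product of the $P_c$ on the support of $B$;
\item Taylor remainders, of norm $O(\lambda)$.
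\end{enumerate}
Let $\Delta$ be the smallest gap of the $H_c$. Then $Q\equiv1-P\le(\lambda^2/\Delta)\sum h_c$, where the sum is over the support. The terms of the second kind are therefore bounded by $O(\lambda)\sum h_c$. For those of the third kind, $|\langle\psi,B\psi\rangle|\le2\|B\|\,\|Q\psi\|\,\|\psi\|$, so that
\[
\pm B\le\theta+\|B\|^2Q/\theta\le\theta+O(\lambda^2)\sum h_c .
\]
For small $\lambda$, Eq.~(\ref{rel}) thus holds with $\theta$ replaced by a fixed multiple of $\theta$, and with a fixed $r$.

The bound survives, with a larger fixed multiple, if every $J_{uv}$ is changed by a sufficiently small multiple of $\theta\lambda^2$. This includes the couplings that were zero. We obtain in this way a nonempty open set of strictly positive periodic couplings.

The parameters are chosen in the following order. The layout and the islands fix $d$ and $\kappa_0$. We then choose $\eta$ small compared with $(\kappa_0/\|\cC\|)^4$. Next we choose $\theta$ small enough for Lemma 4, then the couplings of the Proposition, and finally $\lambda$.

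For $T\le\lambda^2/\tau_0$, take a limit point of the finite-volume states of Lemma 4 and undo the transformation $\mathcal U$. The boundary condition only affects terms near the boundary, so the result $\omega_+$ is a KMS state of $H$. Limit points as $T\to0$ are ground states~\cite{BR}. These states are SU($N$) invariant, because all terms are invariant and $\ket+$ is a singlet.

In the transformed frame each cell is in $\ket+$ with probability at least $1-\eta$. Moreover $\mathcal U\cC_c\mathcal U^\dagger=\cC_c+O(\lambda)$. By (ii) and the Cauchy--Schwarz inequality, uniformly in $c\ne c'$,
\begin{align*}
\omega_+(\cC_c)&=\kappa_c+O(\sqrt\eta\,\|\cC\|)+O(\lambda),\\
\omega_+(\cC_c\cC_{c'})&=\kappa_c\kappa_{c'}+O(\sqrt\eta\,\|\cC\|^2)+O(\lambda).
\end{align*}
Let $\omega_-$ be the time reverse of $\omega_+$. Equation (\ref{main}) then holds with $\kappa=\kappa_0/2$. $\square$

\section{Conclusion}

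We have proved that the SU($km$) Heisenberg antiferromagnet on the honeycomb lattice has a phase with chiral long-range order for every $k\ge3$ and $m\ge1$, with no ring exchange and no further-neighbor coupling. For $k=6$ this covers all $m\ge2$, the range for which Ref.~\cite{DM} gave variational evidence in the uniform model, and also $m=1$. Among the cases with $N\le10$, it covers $m=1$ for $3\le N\le10$, as well as $(N,m)=(6,2)$, $(8,2)$, $(10,2)$ and $(9,3)$. The question raised in Ref.~\cite{DM} thus has a positive answer once the exchange may be modulated. The proof tolerates weak additional bonds, so the Theorem also holds on the square and triangular lattices, which contain the brick wall as a spanning subgraph.

The result has clear limits. The unit cell is large, the couplings span widely separated scales, and the ordering temperature guaranteed by the proof is very small. It is an existence theorem rather than an experimental design. It does not cover $k=2$, and it does not decide whether the uniform model with $k=6$ is a chiral spin liquid. That problem appears difficult: even the related optimal-flux problem for free fermions on the square lattice was settled at quarter filling only recently, with computer assistance~\cite{Zhang}. A natural next step is to search numerically for small cells in which the mechanism of Eq.~(\ref{YY}) operates with moderate ratios of couplings.

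\end{document}
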